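\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\rnp}{\mathbb{R}^n_+}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
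\title[Steady Navier-Stokes flows with critical boundary data]{Steady Navier-Stokes flows in the half-space: existence in the largest critical space and the sharp range of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for the stationary Navier-Stokes equations in $\rnp$, $n\ge2$. Smooth solutions with $x_n|u|$ bounded are shown to exist whenever the normal component of the data is small in $\dot B^{-1}_{\infty,\infty}$ up to a Schwartz function. The tangential component may be any tempered distribution. This covers data of arbitrary size in $\dot H^{-1/2,2(n-1)}$. For $n\geq3$ we also prove well-posedness for small data in a space strictly larger than those treated by Diebou and by Fujii, and we show that the smoothness $-1/2$ is the exact threshold for uniqueness in critical tent spaces.
\end{abstract}
\maketitle

\section{Introduction}
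We consider the stationary Navier-Stokes system
\begin{equation}\label{NS}\tag{\textbf{NS}}
-\Delta u+\nabla\pi+u\cdot\nabla u=0,\qquad \dv u=0\qquad\text{in }\rnp,\quad n\ge2,
\end{equation}
with the Dirichlet condition
\begin{equation}\label{bc}
u=f\quad\text{on }\partial\rnp=\R^d,\qquad d=n-1.
\end{equation}
A space of boundary data is called critical if its norm is invariant under translations and under $f\mapsto\la f(\la\,\cdot)$.

In bounded domains, data of negative smoothness are treated by the theory of very weak solutions, which allows large data when $n\le4$, see Kim \cite{Ki}. In the half-space with $n\ge3$, Diebou \cite{Di} proved existence, and uniqueness in a small ball of a tent space, for small $f\in\dot H^{-1/2,2d}$. He observed that his argument stops at smoothness $-1/2$ and does not reach $n=2$. Fujii \cite{F1} then obtained well-posedness for small data in $\dot B^{d/p-1}_{p,r}$, $p<2d$, again for $n\ge3$. To our knowledge these are the best available results in critical spaces. In the half-plane, Guillod and Wittwer \cite{GW} treated regular perturbations of Jeffery-Hamel flows with small flux.

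The purpose of this paper is to show that the exponent $-1/2$ is a true barrier for uniqueness and is no barrier for existence. We start from the potential flow $U$ with normal trace $f_n$, which solves \eqref{NS} exactly. Its tangential trace is then corrected by infinitely many boundary layers of decreasing thickness. Each layer consists of small rescaled solutions whose Reynolds stress produces a net tangential velocity at the wall, while the flow above the layer hardly changes.

This effect is a form of steady streaming \cite{Ri}. The idea of cancelling one scale by the self-interaction of a much finer one comes from convex integration, see \cite{Lu} for steady flows. It was used for smooth solutions of the Cauchy problem by Coiculescu and Palasek \cite{CP}. The closest work is Fujii's classification \cite{F2} of the critical Besov spaces on $\R^n$ in which uniqueness holds, see also \cite{CH}. The device of spreading a correction over many scales to reach all summability indices $q>2$ also appears in \cite{F2}. The steady solutions in these papers are singular. Ours are smooth in the open half-space, and they have to be built on a background which is rough at every scale and need not be small.

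\subsection{Function spaces}
Points of $\rnp$ are written $x=(x',t)$ and $y=(y',s)$, and $\jx=1+|x|$. For a vector $v$ we put $v'=(v_1,\dots,v_d,0)$, and we call $v$ tangential if $v=v'$. Constants $C,c>0$ depend only on $n$ and on the exponents $p,q$. Any other dependence is shown by a subscript.

\begin{definition}
A solution of \eqref{NS}-\eqref{bc} is a field $u\in C^\infty(\rnp)$ which satisfies \eqref{NS} with a smooth pressure and such that $u(\cdot,t)\to f$ in $\Sc'(\R^d)$ as $t\to0$.
\end{definition}

Let $\dot\Sc$ be the space of Schwartz functions on $\R^d$ with all moments zero, and let $\dot\Delta_j$ be the Littlewood-Paley operators. The space $\B=\dot B^{-1}_{\infty,\infty}(\R^d)$ consists of the $f=\sum_j\dot\Delta_jf\in\Sc'$ with $\|f\|_\B=\sup_j2^{-j}\|\dot\Delta_jf\|_\infty<\infty$. It is well known to contain every critical Banach space of tempered distributions.

For $d<p<\infty$ and $2\le q<\infty$, the critical tent space associated with data in $\dot F^{d/p-1}_{p,q}$ has the norm
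\[
\|u\|_{\X^{p,q}}=\sup t|u|+\|\mathcal A_q(t^{1-d/p}u)\|_{L^p(\R^d)},\qquad
\mathcal A_qv(z)=\Big(\iint_{|y'-z|<s}|v|^q\frac{dy}{s^n}\Big)^{1/q}.
\]
The velocity space of \cite{Di} is $\X^{2d,2}$. For $n\ge3$ we also define the space $\M$ by
\[
\|u\|_\M=\sup t|u|+\|u\|_{\rm cap},\qquad
\|u\|_{\rm cap}=\sup_{\varphi\in C_c^\infty(\R^n)}\frac{\|u\varphi\|_{L^2(\rnp)}}{\|\nabla\varphi\|_{L^2(\R^n)}}.
\]
The second norm was used for the steady problem in $\R^n$ by Phan and Phuc \cite{PP}. We write $f\in\V$ if $f$ is the boundary value in $\Sc'$ of a solution $\mathcal Hf\in\M$ of the homogeneous Stokes system. This solution is unique by Lemma \ref{liou}, and we set $\|f\|_\V=\|\mathcal Hf\|_\M$.

\subsection{Main results}
The first result concerns existence.

\begin{theorem}\label{T1}
Let $n\ge2$. There is $\eps_0=\eps_0(n)>0$ with the following property. Let $f\in[\Sc'(\R^d)]^n$ satisfy
\begin{equation}\label{dist}
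f_n\in\B,\qquad \dist_\B(f_n,\dot\Sc)<\eps_0 .
\end{equation}
Then for every $\eta>0$ problem \eqref{NS}-\eqref{bc} has infinitely many solutions with
\[
\sup t|u|\le C\|f_n\|_\B+\eta .
\]
\end{theorem}

Condition \eqref{dist} holds for small data in any critical space. By density of $\dot\Sc$, it also holds for data of \emph{any size} in $\dot F^{d/p-1}_{p,q}$ or $\dot B^{d/p-1}_{p,q}$ with $1\le p,q<\infty$, and in particular in $\dot H^{-1/2,2d}$.

The second result enlarges the class in which both existence and uniqueness hold.

\begin{theorem}\label{T2}
Let $n\ge3$. There is $\eps_1=\eps_1(n)>0$ such that \eqref{NS}-\eqref{bc} has at most one solution with $\|u\|_\M\le2\eps_1$, and exactly one if $\|f\|_\V\le\eps_1$. This solution is a Lipschitz function of $f$. The spaces $\dot H^{-1/2,2d}$ and $\dot B^{d/p-1}_{p,r}$, $1\le p<2d$, $1\le r\le\infty$, embed continuously in $\V$, and their sum is a proper subspace of $\V$.
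\end{theorem}

The third result determines where uniqueness ends.

\begin{theorem}\label{T3}
Let $n\ge3$.

\textup{(i)} Let $2<q<\infty$, $\delta>0$, and let $f\in[\Sc'(\R^d)]^n$ be tangential, for instance $f=0$. Then \eqref{NS}-\eqref{bc} has infinitely many solutions which satisfy a bound
\[
|u(x)|\le\omega(t)\,t^{-1/2}\jx^{-d},\qquad \|\omega\|_{L^\infty}+\|\omega\|_{L^q(dt/t)}\le\delta .
\]

\textup{(ii)} Let $d<p<\infty$ and $2\le q<\infty$. The solutions in a sufficiently small ball of $\X^{p,q}$ about zero are determined by their boundary values if and only if $p<2d$ or $(p,q)=(2d,2)$.
\end{theorem}

\begin{remark}
The solutions of Theorem \ref{T1} are not claimed to be square integrable up to the boundary, so they need not satisfy the integral equation of \cite{Di}. In general this cannot be avoided. The normal trace of a solenoidal $L^2$ field lies in $H^{-1/2}_{loc}$, and $\B\not\subset H^{-1/2}_{loc}$. We do not know whether the distance condition in \eqref{dist} can be dropped.
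\end{remark}

\section{Auxiliary results}
We use the interior regularity theory of \cite{Ga} freely. In particular, locally bounded distributional solutions of \eqref{NS} are smooth.

\subsection{The Stokes system and estimates in $\M$}
\begin{lemma}\label{liou}
A solution $v$ of the homogeneous Stokes system with $\sup t|v|<\infty$ and $v(\cdot,t)\to0$ in $\Sc'$ vanishes identically.
\end{lemma}
\begin{proof}
The field $v$ is biharmonic and bounded for $t\ge1$. On $\{\xi\ne0\}$ its Fourier transform in $x'$ is therefore $(a+tb)e^{-t|\xi|}$, with vector distributions $a,b$. The boundary condition gives $a=0$, and then $\dv v=0$ gives $b_n=0$. Since $\Delta v$ is a gradient, $-|\xi|b_j=i\xi_jb_n=0$ for $j<n$. Hence $v(\cdot,t)$ is a bounded polynomial, so it is constant in $x'$. Thus $v$ is a polynomial in $t$ which tends to zero at infinity.
\end{proof}

In the rest of this subsection $n\ge3$. Let $\mathsf G$ be the Green tensor of the Stokes system in $\rnp$. The potential $\mathcal GH(x)=\int\nabla_y\mathsf G(x,y)H(y)\,dy$ solves the Stokes system with force $-\dv H$. By \cite{KMT}, see also \cite[Lemma 2.5]{Di},
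\begin{equation}\label{green}
|\nabla_y\mathsf G(x,y)|\le C\min\{|x-y|^{1-n},\,t|x-y|^{-n}\}.
\end{equation}

\begin{lemma}\label{bil}
We have $\|\mathcal G(u\otimes v)\|_\M\le C\|u\|_\M\|v\|_\M$. If $u\in\M$ satisfies \eqref{NS}, then $\mathcal G(u\otimes u)(\cdot,t)\to0$ in $\Sc'$.
\end{lemma}
\begin{proof}
Maz'ya and Verbitsky \cite{MV} proved that $\||\cdot|^{1-n}*w\|_{\rm cap}\le C\|w^{1/2}\|^2_{\rm cap}$ for $w\ge0$. With $w=|u||v|$ this bounds the capacitary norm. Testing with a cutoff gives
\begin{equation}\label{mor}
\int_{B_R}|u|^2\le C\|u\|^2_{\rm cap}R^{n-2}
\end{equation}
for every ball of radius $R$. To bound $t|\mathcal G(u\otimes v)(x)|$, use the sup norms on $|x-y|<t/2$. On the dyadic annuli outside this ball use \eqref{mor} and the second bound in \eqref{green}.

If $u\in\M$ satisfies \eqref{NS}, then $|u\otimes u|\le C_u|u|/t$. Interior Stokes estimates then bound $\sup_{B(x,t/2)}|u|^2$ by $C_u$ times the mean of $|u|^2$ on $B(x,3t/4)$. Hence $|\mathcal G(u\otimes u)(x)|\le C_u\int t(t+|x-y|)^{-n}|u|^2dy$. For $\phi\in\Sc$ and $t\le1$ it follows that
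\[
|\langle\mathcal G(u\otimes u)(\cdot,t),\phi\rangle|\le C_{u,\phi}\int\frac{t}{t+s}\langle y\rangle^{1-n}|u(y)|^2dy .
\]
This tends to zero by \eqref{mor} and dominated convergence.
\end{proof}

\begin{lemma}\label{emb}
If $p<2d$ or $(p,q)=(2d,2)$, then $\X^{p,q}\subset\M$ continuously. Moreover, the last assertion of Theorem \ref{T2} holds.
\end{lemma}
\begin{proof}
Let $\|u\|_{\X^{2d,2}}=1$. Write $\varphi=\varphi_0+\varphi_1$ in $\rnp$, where $\varphi_1$ is the harmonic extension of $\varphi(\cdot,0)$. Hardy's inequality gives $\|u\varphi_0\|_2\le C\|\nabla\varphi\|_2$. Let $\varphi_1^*$ be the nontangential maximal function of $\varphi_1$. Fubini's theorem and the Sobolev trace inequality give
\[
\|u\varphi_1\|_2\le C\|\mathcal A_2(t^{1/2}u)\,\varphi_1^*\|_{L^2(\R^d)}\le C\|\varphi_1^*\|_{2d/(d-1)}\le C\|\nabla\varphi\|_2 .
\]

For the other cases we use the Fefferman-Phong inequality \cite{Fe}:
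\begin{equation}\label{FP}
\|u\|_{\rm cap}^r\le C_r\sup_{B_R}R^{r-n}\int_{B_R}|u|^r,\qquad 2<r\le n .
\end{equation}
Balls far from the boundary are controlled by $\sup t|u|$. By invariance it remains to bound $\int_T|u|^r$ for $T=\{|x'|<1,\ t<1\}$. If $\|u\|_{\X^{p,q}}=1$ and $0<\eta<2d/p-1$, then Fubini's theorem and H\"older's inequality on each cone give
\[
\int_T|u|^{2+\eta}\le\int_Tt^{-\eta}|u|^2\le C_\eta\int_{|z|<2}\mathcal A_q(t^{1-d/p}u)^2dz\le C_\eta .
\]

The embedding $\dot H^{-1/2,2d}\subset\V$ now follows from the estimate $\|\mathcal Hf\|_{\X^{2d,2}}\le C\|f\|_{\dot H^{-1/2,2d}}$ of \cite[Lemma 2.2]{Di}. For $f\in\B^n$ and $|D|=(-\Delta_{x'})^{1/2}$, the Stokes extension is
\[
\mathcal Hf=\sum_j(I+t\nabla|D|^{-1}\dv)\,e^{-t|D|}\dot\Delta_jf .
\]
The $j$th term has $L^p(\R^d)$ norm at most $Ce^{-c2^jt}\|\dot\Delta_jf\|_p$, so $t|\mathcal Hf|\le C\|f\|_\B$. For the Besov spaces it suffices to take $f$ of norm one in $\dot B^{d/p-1}_{p,\infty}$ with $d<p<2d$. Then $\|\mathcal Hf(\cdot,t)\|_p\le Ct^{d/p-1}$, and $\int_T|\mathcal Hf|^r\le C$ for $r>2$ close to $2$.

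Finally let $f=\sum_{k\ge1}\phi(\cdot-2^ke_1)$ with $0\ne\phi\in\dot\Sc^n$. Since $\mathcal H\phi$ decays rapidly, $(1+t)|\mathcal Hf|$ is bounded and $\int_{B_R}|\mathcal Hf|^{5/2}\le C_\phi\min\{R^n,\log(2+R)\}$. So $f\in\V$ by \eqref{FP}. Some $\dot\Delta_jf$ does not vanish at infinity, so $f$ is not in the sum of the listed spaces.
\end{proof}

\subsection{The linearized system around a potential flow}
From now on $n\ge2$ and $U=\nabla h$, where $h$ is harmonic in $\rnp$. We assume that
\begin{equation}\label{U}
t|U|+t^2|\nabla U|\le\eps\quad\text{outside a nonempty compact set }K\subset\rnp,
\end{equation}
where $\eps$ is small in terms of $n$. No smallness is assumed on $K$.

Let $\PP$ be the Helmholtz projection of $L^2(\rnp)$. We write $F\equiv F_1$ if $F-F_1$ is a gradient in $\mathcal D'(\rnp)$, and we put
\[
\Omega(A)_{ij}=\partial_jA_i-\partial_iA_j,\qquad LA=-\Delta A+\Omega(A)U,\qquad N(A,A_1)=\Omega(A)\PP A_1 .
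\]
Since $u\cdot\nabla u\equiv\Omega(u)u$ and $\Omega$ vanishes on gradients, the field $u=U+\PP A$ satisfies \eqref{NS} as soon as
\begin{equation}\label{A}
LA+N(A,A)\equiv0 .
\end{equation}
The unknown $A$ is an impulse variable in the sense of \cite{Os}. We impose on it neither a divergence condition nor a boundary condition.

Fix $\gamma=\frac23$, $b=d+\frac19$ and $\beta=b+\gamma=d+\frac79$, and let
\[
m=\jx^{-b}(1+t)^{-\gamma},\qquad m^+=\jx^{-1/9}m,\qquad \sigma_\la=\Big(\frac t{t+\la}\Big)^\gamma .
\]
For $z\in\partial\rnp$ we write $V_{\la,z}(x)=\la^{-1}V((x-z)/\la)$. A \emph{weight of scale $\la$} is a finite sum $\mu=\sum_zm_{\la,z}$. We also count $m^+$ as a weight of scale $1$. Define
\begin{gather*}
|A|_\la=|A|+|\PP A|+t\sigma_\la^{-1}|\nabla A|,\\
\|A\|_{E(\mu)}=\big\||A|_\la/\mu\big\|_\infty,\qquad \|F\|_{Y(\mu)}=\big\|t^2\sigma_\la^{-1}F/\mu\big\|_\infty ,
\end{gather*}
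for $A\in C^1(\rnp)$ and measurable $F$. We allow $\la=0$ in $|A|_\la$, with $\sigma_0=1$. All nonlinear estimates will come from the pointwise bounds
\begin{equation}\label{prod}
t^2\sigma_\la^{-1}|\Omega(A)v|\le Ct|v|\,|A|_\la,\qquad t^2\sigma_\la^{-1}|N(A,A_1)|\le Ct|A|_\la|A_1|_\la .
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{lin}
Let $\mu$ be a weight of scale $\la$.

\textup{(i)} If $|A|+t\sigma_\la^{-1}|\nabla A|\le\mu$, then $|\PP A|\le C\mu$. The fields $A$ and $\PP A$ are continuous up to the boundary, where $\PP A$ is tangential.

\textup{(ii)} There is a linear map $S_\la:Y(\mu)\to E(\mu)$ of norm at most $C$ such that
\begin{equation}\label{mean}
-\Delta S_\la F=F,\qquad\int S_\la F(x',t)\,dx'=-\int(s-t)_+F(y)\,dy .
\end{equation}
\end{lemma}

\begin{proposition}\label{inv}
There are $\la_U>0$ and a function $\Lambda(t)=1+C_U\min\{t,1\}^\gamma$, with $\Lambda=1$ if $U=0$, such that the following holds. For $\la\le\la_U$ and $\mu=\sum_zm_{\la,z}$ there is a linear map $\RR:Y(\mu)\to E(\mu)$ with
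\[
L\RR F\equiv F,\qquad |\RR F|_\la\le C\Lambda\mu\,\|F\|_{Y(\mu)} .
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lin}, \eqref{U}, \eqref{prod} and a Neumann series, the operator $A\mapsto-\Delta A+\mathbf 1_{K^c}\Omega(A)U$ has a right inverse $\RR^0_\la:Y(\mu)\to E(\mu)$ of norm at most $C$, for every $\la>0$. It remains to deal with forces supported in $K$.

\textbf{Step 1.} We solve a Dirichlet problem for
\[
\mathcal LA=LA+\nabla(U\cdot A)=-\Delta A+U\cdot\nabla A+A\cdot\nabla U .
\]
This is Witten's Laplacian on one-forms \cite{Wi}, and we use its positivity as in the antidynamo theorem for potential flows \cite[Chapter V]{AK}.

The function $\rho=t^\gamma|x+e_n|^{\gamma-n}$ satisfies $-\Delta\rho\ge\gamma(1-\gamma)\rho/t^2$. Let $Y_0$ be the space with norm $\|t^2F/\rho\|_\infty$, and let $G$ be the Dirichlet Green operator of $-\Delta$. Then $A=GF$ satisfies
\begin{equation}\label{rho}
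|A|+t|\nabla A|\le C\rho\,\|F\|_{Y_0}.
\end{equation}
Splitting the lower order terms into their parts outside and inside $K$, we see that $\mathcal LG-I$ is the sum of an operator of norm at most $C\eps$ and a compact operator on $Y_0$. So $\mathcal LG$ is Fredholm of index zero.

Suppose that $\mathcal LA=0$ with $A=GF$. With $D=\dv A-U\cdot A$ we have
\[
(\mathcal LA)_i=-\sum_je^h\partial_j\big(e^{-h}\Omega(A)_{ij}\big)-\partial_iD .
\]
Integrating $U$ along the polygon through $x$, $(x',\jx)$, $(0,\jx)$, $e_n$ gives $|h|\le C_h+\eps\log(\jx^2/t)$. Hence $\int e^{-h}\rho^2t^{-2}<\infty$ for $\eps<\frac13$. We may therefore test the equation with $e^{-h}A$, using cutoffs with gradient at most $C/t$, and obtain
\[
\int e^{-h}\big(\tfrac12|\Omega(A)|^2+D^2\big)=0 .
\]
Thus $A=\nabla\chi$ with $\chi=\int_0^tA_n\,ds$, and $-\Delta\chi+U\cdot\nabla\chi=0$. By \eqref{rho}, $|\chi|\le C_Ft^{5/3}\jx^{-4/3}$, so $\chi/t^\gamma\to0$ as $t\to0$ or $|x|\to\infty$. Outside $K$ the function $t^\gamma$ is a supersolution. The maximum principle gives $|\chi|\le\max_K|\chi|+\eta t^\gamma$ for all $\eta>0$. So $|\chi|$ has an interior maximum, $\chi$ is constant, and $A=0$. Hence $\mathcal LG$ is invertible.

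\textbf{Step 2.} We construct a bounded linear map $T:L^\infty(K)\to E(m)$ with $LTF\equiv F$. Let $\|F\|_{L^\infty(K)}\le1$, and let $A$ be the solution of $\mathcal LA=F$ from Step 1. Take $R$ large and a standard cutoff $\zeta$ equal to $1$ on $|x|\le R$ and to $0$ on $|x|\ge2R$. Then $\mathcal L(\zeta A)=F+F_R$, where $F_R$ is supported in $R\le|x|\le2R$ and $t^2|F_R|\le C_U\rho$. Since $m_{R,0}\approx1/R$ on $|x|\le2R$, we get $\|F_R\|_{Y(m_{R,0})}\le C_UR^{1+2\gamma-n}$. The field $A_1=\zeta A-\RR^0_RF_R$ is bounded in $E(m)$ by $C_{U,R}$, and
\[
LA_1\equiv F-\mathbf 1_K\Omega(\RR_R^0F_R)U .
\]
The last term is at most $C_UR^{2\gamma-n}$. Fix $R$ so that this is at most $\frac12$ and sum a Neumann series.

\textbf{Step 3.} Put $\RR F=\RR^0_\la F-T\big(\mathbf 1_K\Omega(\RR^0_\la F)U\big)$, so that $L\RR F\equiv F$. For $\la\le1$, the quantity $|\cdot|_\la$ of the second term is at most $C_U\|F\|_{Y(\mu)}(\sup_K\mu)\,m$. We have
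\begin{equation}\label{mz}
m_{\la,z}(x)=\la^{\beta-1}(\la+|x-z|)^{-b}(\la+t)^{-\gamma}
\end{equation}
and $\la+|x-z|\le\jx\langle z\rangle$. Therefore
\[
(\sup_K\mu)\,m\le C_K\Big(\frac{\la+t}{1+t}\Big)^\gamma\mu\le C_K\big(\la^\gamma+\min\{t,1\}^\gamma\big)\mu ,
\]
which proves the estimate for small $\la$.
\end{proof}

\subsection{Boundary layers}
The layers are made of the following solutions, which are constructed in the Appendix.

\begin{lemma}\label{block}
Let $k=2$ if $n\ge3$ and $k=3$ if $n=2$. For every tangential unit vector $e$ and every small $a>0$ there is a field $V$ with
\begin{equation}\label{V}
-\Delta V+N(V,V)=0,\qquad |V|_1\le C\big(a\jx^{-1}+a^2\jx^{-1/9}\big)m .
\end{equation}
The integral $M(t)=\int V'(x',t)\,dx'$ satisfies $|M(t)|\le Ca^k(1+t)^{-\gamma}$ and $M(0)=\kappa e$, where $\kappa\ge ca^k$ depends continuously on $a$.
\end{lemma}

A \emph{state} is a solution $A\in E(m)$ of \eqref{A}. For $A\in E(m)$ we put
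\[
[A]=\sup t\Lambda|A|_0,\qquad \tau_tA=(\PP A)(\cdot,t).
\]
By Lemma \ref{lin}, the map $t\mapsto\tau_tA$ is continuous from $[0,\infty)$ to $L^1(\R^d)$, and $\tau_0A$ is tangential. Fix $0<\delta\le\delta_0$. The small constants $\delta_0$ and $c_1$ depend only on $n$ and are determined below. We work in either of two settings.
\begin{itemize}
\item[(I)] Condition \eqref{U} holds with $\eps=c_1\delta$. A state is \emph{admissible} if $[A]<\delta$.
\item[(II)] Here $n\ge3$, $U=0$ and $q>2$. A state is \emph{admissible} if $[A]<\delta$ and $\mathcal N(\PP A)<\delta$, where $\mathcal N(v)$ is the sum of the $L^\infty$ and $L^q(dt/t)$ norms of $t^{1/2}\sup_{x'}\jx^d|v|$.
\end{itemize}
In both settings $A=0$ is admissible.

For a vector measure $g$ on $\R^d$, let $\|g\|_1$ be the sum of the total variations of its components, and let
\[
\|g\|_*=\sup\big\{|\langle g,\phi\rangle|:\ \phi\in\Sc^n,\ \|\phi\|_\infty+\|\nabla\phi\|_\infty+\|\nabla\phi\|_{L^1}\le1\big\}\le\|g\|_1 .
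\]
We call $w\in E(m)$ \emph{$\eta$-thin} if $\|\tau_tw\|_*+\|\tau_tw\|_\infty\le\eta$ for all $t\ge\eta$.

\begin{definition}
A finite tangential measure $g$ is \emph{reachable} if, for every admissible $A$ and every $\eta>0$, there are an $\eta$-thin $w$ and a tangential $r\in L^1$ such that $A+w$ is admissible and
\begin{equation}\label{reach}
\|\tau_0w-g-r\|_*\le\eta,\qquad\|r\|_1\le\tfrac12\|g\|_1,\qquad\sup_t\|\tau_tw\|_*\le C_*\|g\|_1+\eta .
\end{equation}
Here $C_*$ is a fixed large constant depending on $n$.
\end{definition}

In what follows, $o(1)$ refers to $\la\to0$ and is uniform in $x$.

\begin{lemma}\label{corr}
There is $c_0=c_0(n)>0$ with the following property. Let $A$ be a state with $[A]<\delta$ and let $g$ be a finite tangential measure. Along a sequence $\la\to0$, let finite sets $Z\subset\R^d$, numbers $\alpha>0$ and fields $W$ be given. Put
\[
\mu=\sum_{z\in Z}m_{\la,z},\qquad \E=LW+N(W,W)+N(A,W)+N(W,A),
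\]
and assume that
\begin{itemize}
\item[(a)] $|W|_\la\le\alpha\mu$, \ $\alpha t\mu\le c_0\delta(1+t/\la)^{1-\beta}+o(1)$, \ and $\alpha\,\#Z\,\la^{\beta-1}=o(1)$;
\item[(b)] $\|\E\|_{Y(\mu)}\le\alpha$ \ and $\#Z\,\la^{d-1}\|\E\|_{Y(\mu)}\le c_0\|g\|_1$;
\item[(c)] $\|W'(\cdot,0)-g\|_*=o(1)$ \ and $\|W'(\cdot,t)\|_*\le C\|g\|_1(1+t/\la)^{-\gamma}+o(1)$.
\end{itemize}
Then for every $\eta>0$ and all small $\la$ there is an $\eta$-thin $w$ satisfying \eqref{reach} such that $A+w$ is a state, $[A+w]<\delta$, and $|w|_\la\le C\alpha\Lambda\mu$.
\end{lemma}
\begin{proof}
We take $w=W+\RR F$. Then $A+w$ is a state if
\[
F=-\E-N(A+W,\RR F)-N(\RR F,A+W)-N(\RR F,\RR F).
\]
Since $\sigma_\la^{-1}\le1+(\la/t)^\gamma$ and $A\in E(m)$, we have $t\Lambda|A|_\la\le[A]+o(1)$. By (a), $\alpha t\Lambda^2\mu\le c_0\delta+o(1)$. By \eqref{prod} and Proposition \ref{inv}, the right-hand side thus has Lipschitz constant at most $C\delta+o(1)$ on the ball of radius $2\|\E\|_{Y(\mu)}\le2\alpha$ of $Y(\mu)$. For small $\delta_0$ this is at most $\frac12$, so there is a fixed point in this ball. It satisfies $|w|_\la\le C\alpha\Lambda\mu$.

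For small $c_0$ and $\la$ we get $t\Lambda|w|_0\le\delta/2$. By (a), $t\Lambda|w|_0\to0$ uniformly on $t\ge t_0$, for each $t_0>0$. Also $t\Lambda|A|_0\to0$ uniformly as $t\to0$. Hence $[A+w]<\delta$ for small $\la$.

The field $P=w-\PP w$ is a gradient and $\PP w$ is solenoidal. So for scalar $\phi\in\Sc$ and $j<n$,
\[
\partial_t\langle P_j,\phi\rangle=-\langle P_n,\partial_j\phi\rangle,\qquad\partial_t\langle(\PP w)_n,\phi\rangle=\langle(\PP w)',\nabla\phi\rangle .
\]
Integrate from $t$ to $\infty$. By \eqref{mz}, $\int_0^\infty m_{\la,z}\,dt\le C\la^{\beta-1}|x'-z|^{1-\beta}$, and $0<\beta-1<d$. This gives
\[
\|\tau_tw-w'(\cdot,t)\|_*\le C_U\alpha\,\#Z\,\la^{\beta-1}=o(1).
\]
Finally $w'(\cdot,t)=W'(\cdot,t)+r_t$ with $r_t=(\RR F)'(\cdot,t)$. Since $b>d$, (b) gives
\[
\|r_t\|_1\le C\|\E\|_{Y(\mu)}\#Z\,\la^{d-1}\Lambda(t)(1+t/\la)^{-\gamma}\le Cc_0\|g\|_1\big((1+t/\la)^{-\gamma}+o(1)\big).
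\]
With $r=r_0$ and $c_0$ small, (c) now yields \eqref{reach} and thinness.
\end{proof}

\begin{proposition}\label{all}
Every tangential $g\in L^1(\R^d)$ is reachable.
\end{proposition}
\begin{proof}
If $g_1,g_2$ are reachable and $\|g_1+g_2\|_1=\|g_1\|_1+\|g_2\|_1$, then so is $g_1+g_2$, by adding the two layers in turn. If reachable measures $g_i$ satisfy $\|g_i-g\|_*\to0$ and $\|g_i\|_1\le\|g\|_1$, then $g$ is reachable. It therefore suffices to treat $g=\varphi e$, where $0\le\varphi\in C_c(\R^d)$, $\varphi\ne0$ and $e=\pm e_j$, $j<n$. Let $A$ be a state with $[A]<\delta$.

\textbf{Step 1. The layer for $n\ge3$.} Take $V$ from Lemma \ref{block} with
\[
a=c_2\delta\quad\text{in setting (I)},\qquad a=C_2(\la\|\varphi\|_\infty)^{1/2}\quad\text{in setting (II)},
\]
where $c_2$ is small and $C_2$ is large. In both cases $\kappa\approx a^2$ and $\la^{7/9}/a\to0$. Each $V_{\la,z}$ carries the boundary mass $\nu=\la^{d-1}\kappa$, which tends to zero.

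Define $\ell$ by $\ell^d\|\varphi\|_\infty=\nu$, and tile $\R^d$ by half-open cubes $Q$ of side $\lceil\ell^{-1/2}\rceil\ell$. In each $Q$ choose $\lfloor\nu^{-1}\int_Q\varphi\rfloor$ points of $\ell\mathbb Z^d$. There are enough points by the choice of $\ell$. The cubes shrink and the rounding errors add up to at most $C_\varphi\ell^{d/2}$. So the set $Z$ of chosen points satisfies
\begin{equation}\label{Z}
\nu\,\#Z\le\|g\|_1,\qquad\Big\|\nu e\sum_{z\in Z}\delta_z-g\Big\|_*=o(1).
\end{equation}
The number $\theta=(\la/\ell)^d=\la\|\varphi\|_\infty/\kappa$ tends to zero in (I) and is at most $C/C_2^2\le1$ in (II). We take $W=\sum_{z\in Z}V_{\la,z}$ and $\alpha=Ca$, and check the hypotheses of Lemma \ref{corr}.

By \eqref{Z}, $a\,\#Z\,\la^{\beta-1}\le C_\varphi\la^{7/9}/a=o(1)$. Let $\mu^\flat(x)$ be the sum defining $\mu(x)$ with a point of $Z$ nearest to $x'$ left out. Comparison with an integral gives
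\begin{equation}\label{flat}
\mu^\flat\le C\theta\la^{-1}(1+t/\la)^{-7/9}.
\end{equation}
Using \eqref{flat} for $t\le1$ and \eqref{mz} for $t\ge1$, we get $at\mu^\flat\le C_\varphi\la^{7/9}/a=o(1)$. The omitted term satisfies $tm_{\la,z}\le(1+t/\la)^{1-\beta}$. This proves (a) when $c_2$ is small.

By \eqref{V},
\[
\E=\Omega(W)U+\big(N(A,W)+N(W,A)\big)+\sum_{z\ne z_1}N(V_{\la,z},V_{\la,z_1}),
\]
and $|V_{\la,z}|_\la\le C\big(a(1+t/\la)^{-1}+a^2(1+t/\la)^{-1/9}\big)m_{\la,z}$. We estimate the three terms in $Y(\mu)$ by \eqref{prod}. The first is at most $Ca(\eps+o(1))$ in (I) and is absent in (II). Since $t|A|_\la\le C_A\min\{t,1\}$, the second is at most $C_A(a\la+a^2\la^{1/9})=o(a^2)$. In each pair $z\ne z_1$ at least one point occurs in $\mu^\flat$. So the third is at most
\[
Ca\sup\Big[\big(a(1+t/\la)^{-1}+a^2\big)t\mu^\flat\Big]\le Ca^2(\theta+o(1)).
\]
If $c_1/c_2$ is small and $C_2$ is large, then $\|\E\|_{Y(\mu)}\le c_0\kappa$ for small $\la$. With \eqref{Z} this gives (b).

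Finally, \eqref{V} gives
\begin{align*}
\Big\|W'(\cdot,t)-\la^{d-1}M(t/\la)\sum_{z\in Z}\delta_z\Big\|_*
&\le\#Z\,\la^{d-1}\int|V(x',t/\la)|\min\{2,\la|x'|\}\,dx'\\
&\le C_\varphi a^{-2}(a\la+a^2\la^{1/9})=o(1).
\end{align*}
Together with \eqref{Z} and the bounds on $M$, this is (c). The proof is complete in setting (I).

\textbf{Step 2. The additional bound in setting (II).} The set $Z$ is $\la$-separated and lies in a ball $|z|\le R$, where $R\ge1$ depends only on the support of $\varphi$. Hence $\sum_z(1+|x-z|/\la)^{-b}\le CR^d\jx^{-d}$, where for $|x|\ge2R$ we use $\#Z\le C(R/\la)^d$. The field $w$ of Lemma \ref{corr} thus satisfies
\[
t^{1/2}\jx^d|\PP w|\le CR^d\|\varphi\|_\infty^{1/2}\min\{t/\la,\la/t\}^{1/6}.
\]
Apply Step 1 to $g/J$, $J$ times in succession, with tolerance $\eta/J$ and scales $\la_{i+1}\le\la_i/2$. The sum $w$ of these layers is $\eta$-thin and satisfies \eqref{reach}. The function $\sum_i\min\{t/\la_i,\la_i/t\}^{1/6}$ is at most $C$ and has $L^1(dt/t)$ norm at most $CJ$. So $\mathcal N(\PP w)\le C_\varphi J^{1/q-1/2}$. Since $q>2$, admissibility is preserved for large $J$.

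\textbf{Step 3. The case $n=2$.} By the first paragraph of the proof, it suffices to show that $g=\nu e\,\delta_{z_0}$ is reachable for each $z_0\in\R$ and all $\nu>0$ that are small in terms of $z_0$, $U$ and $\delta$. We use a single field $W=V_{\la,z}$ with $z\to z_0$, where
\begin{equation}\label{one}
\|V\|_{E(m^+)}\le Ca,\qquad M(0)=\nu e,\qquad|M(t)|\le C\nu(1+t)^{-\gamma},
\end{equation}
and $a\ge\nu$ is small. Then (a) is immediate with $\alpha=Ca$. Condition (c) follows as in Step 1, the error being at most $Ca\la^{1/9}$. For (b) we need $\|\E\|_{Y(\mu)}\le c_0\nu$. The terms of $\E$ containing $A$ are at most $C_A\la^{1/9}$. Let
\[
\eps_*=\limsup_{x\to(z_0,0)}t|U(x)|\le\eps .
\]

If $\eps_*=0$, take $z=z_0$ and $V$ from Lemma \ref{block} with $\kappa=\nu$. The remaining term $\Omega(W)U$ has norm at most $Ca\sup\big[t|U|(1+|x-z|/\la)^{-1/9}\big]=o(1)$.

If $\eps_*>0$, choose $(z,\la)\to(z_0,0)$ with $\la|U(z,\la)|\to\eps_*$, and put $\tilde U(x)=\la U(z+\la x)$. For small $\la$ we have $t|\tilde U|\jx^{-1/9}\le2\eps_*$. The function $\Psi=\tilde U_2+i\tilde U_1$ is holomorphic in $\zeta=x_1+it$ and is $O(1/t)$. For a complex number $\varsigma$ of modulus one let
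\[
\Phi=\varsigma(\zeta+i)^{-2},\qquad V^0=-(\re\Phi,\im\Phi),\qquad V=a\big(V^0-S_1(\Omega(V^0)\tilde U)\big).
\]
The field $V^0$ is harmonic, its horizontal integrals vanish, and $|V^0|+\jx|\nabla V^0|\le C\jx^{-2}\le C\jx^{-1/9}m^+$. Hence $\|V-aV^0\|_{E(m^+)}\le Ca\eps_*$.

With primes on $\Phi$ and $\Psi$ denoting complex derivatives, we have $(\Omega(V^0)\tilde U)_1=\im(\Psi\Phi'-\Psi\overline{\Phi'})$. On the line of height $t$, $\overline{\Phi'}=-2\bar\varsigma(\zeta-i-2it)^{-3}$. So \eqref{mean} and the residue theorem give
\[
M_1(0)=2\pi a\int_0^\infty t\re\big(\bar\varsigma\,\Psi''(i+2it)\big)dt=-\frac{\pi a}2\re\big(\bar\varsigma\,\Psi(i)\big).
\]
Since $|\Psi(i)|\to\eps_*$, we can choose $\varsigma$ and $a\approx\nu/\eps_*$ so that \eqref{one} holds. Moreover $LW=\Omega(W-aV^0_{\la,z})U$, and therefore
\[
\|\E\|_{Y(\mu)}\le C(a\eps_*^2+a^2)+o(1)\le C\nu(\eps+\nu/\eps_*^2)+o(1).
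\]
This is at most $c_0\nu$ when $c_1$, $\nu$ and $\la$ are small.
\end{proof}

To obtain a limit as $t\to0$ we need control of $\tau_tw$ at all intermediate heights.

\begin{proposition}\label{steer}
Let $A$ be admissible, let $g\in L^1$ be tangential, and let $\eta>0$. There is an $\eta$-thin $w$ such that $A+w$ is admissible, $\|\tau_0w-g\|_*\le\eta$, and for every $t$ the $\|\cdot\|_*$-distance from $\tau_tw$ to the segment $[0,g]$ is at most $\eta$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{all} to $g$, then to $-r$, and so on. The remainder is halved each time. After finitely many steps with small tolerances we obtain an $\eta$-thin $w$ such that $A+w$ is admissible and
\[
\|\tau_0w-g\|_*\le\eta,\qquad\sup_t\|\tau_tw\|_*\le2C_*\|g\|_1+\eta .
\]
Apply this statement to $g/J$, $J$ times in succession, with tolerances $J^{-2}\ge\eta_1>\dots>\eta_J$. Call the layers $w_1,\dots,w_J$. By continuity we can choose $\eta_{i+1}$ so small that $\|\tau_tw_i-\tau_0w_i\|_*\le J^{-2}$ for $t\le\eta_{i+1}$.

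Put $\eta_{J+1}=0$ and let $\eta_{i+1}\le t\le\eta_i$. For $j<i$, $\tau_tw_j$ is within $2J^{-2}$ of $g/J$. For $j>i$ it is within $J^{-2}$ of zero. So $\sum_j\tau_tw_j$ is within $(2C_*\|g\|_1+2)/J$ of $(i-1)g/J$. For $t\ge\eta_1$ it is within $1/J$ of zero. Take $w=\sum_jw_j$ with $J$ large.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Let
\[
U=-\sum_j\nabla|D|^{-1}e^{-t|D|}\dot\Delta_jf_n .
\]
This is the gradient of a harmonic function, and $t|U|+t^2|\nabla U|\le C\|f_n\|_\B$. As $t\to0$, $U(\cdot,t)$ converges in $\Sc'$ to a field $U^0$ with $U^0_n=f_n$. If $f_n\in\dot\Sc$, then $t|U|+t^2|\nabla U|\to0$ as $t\to0$ or $|x|\to\infty$. So there is $c_3=c_3(n)>0$ such that we are in setting (I) whenever $d_0:=\dist_\B(f_n,\dot\Sc)<c_3\delta$. Put $\eps_0=c_3\delta_0$, and choose $\delta\le\delta_0$ with $d_0/c_3<\delta\le d_0/c_3+\eta$.

The distribution $f-U^0$ is tangential. Choose tangential fields $g_k\in C_c^\infty(\R^d)$ converging to it in $\Sc'$. Let $A_0$ be any admissible state and let $0<\eta_0\le1$. Given $A_{k-1}$, choose $\eta_k\le\eta_{k-1}/2$ such that
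\[
\|\tau_tA_{k-1}-\tau_0A_{k-1}\|_*\le2^{-k}\quad\text{for }t\le\eta_k .
\]
Apply Proposition \ref{steer} to $A_{k-1}$ and $g_k-\tau_0A_{k-1}$, with tolerance $\eta_k$. We obtain an admissible state $A_k=A_{k-1}+w_k$ with $\|\tau_0A_k-g_k\|_*\le\eta_k$.

By thinness, $\PP A_k$ converges uniformly on each set $\{t\ge t_0\}$ to a field $v$, and $t|v|\le\delta$. Each $U+\PP A_k$ solves \eqref{NS} in distributions. Hence so does $u=U+v$, which is therefore smooth. It satisfies the stated bound.

Let $k\ge2$ and $\eta_{k+1}\le t\le\eta_k$. Then
\[
v(\cdot,t)=\tau_tA_{k-1}+\tau_tw_k+\sum_{j>k}\tau_tw_j
\]
lies within $C2^{-k}$ of the segment $[g_{k-1},g_k]$ in the norm $\|\cdot\|_*$. Thus $v(\cdot,t)\to f-U^0$ in $\Sc'$, and $u$ satisfies \eqref{bc}.

Finally, $|v-\PP A_0|\le\eta_0$ for $t\ge\eta_0$. So for every admissible $A_0$, the field $U+\PP A_0$ is a locally uniform limit of solutions with the stated bound. Proposition \ref{steer}, applied with $A=0$, shows that there are infinitely many such fields. The set of solutions therefore cannot be finite.
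\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\|f\|_\V\le\eps_1$. By Lemma \ref{bil}, for small $\eps_1$ the map $u\mapsto\mathcal Hf+\mathcal G(u\otimes u)$ is a contraction, with constant $\frac12$, of the ball of radius $2\eps_1$ in $\M$. Its fixed point is a Lipschitz function of $f$ and solves \eqref{NS}. By the second part of Lemma \ref{bil} it satisfies \eqref{bc}.

Let $u,v$ be two solutions in this ball with the same boundary value. By Lemmas \ref{bil} and \ref{liou}, $u-v=\mathcal G(u\otimes u-v\otimes v)$. Hence $\|u-v\|_\M\le\frac12\|u-v\|_\M$ and $u=v$. The assertions about $\V$ were proved in Lemma \ref{emb}.
\end{proof}

\begin{remark}
The same contraction solves the integral equation with an external force $F$, provided $\int\mathsf G(\cdot,y)F(y)\,dy$ is small in $\M$. By Lemma \ref{emb} this includes the forces of \cite[Theorem 1.2]{Di}, whose potentials are small in $\X^{2d,2}$ by \cite[Proposition 2.2]{Di}.
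\end{remark}

\begin{proof}[Proof of Theorem \ref{T3}]
For (i) we may assume $\delta\le\delta_0$. Repeat the proof of Theorem \ref{T1} in setting (II). Fatou's lemma gives $\mathcal N(u)\le\delta$, which is the stated bound.

In (ii), uniqueness for $p<2d$ and for $(p,q)=(2d,2)$ follows from Lemma \ref{emb} and Theorem \ref{T2}. In the other cases take the solutions of (i) with $f=0$. They satisfy $t|u|\le\delta$. On the cone with vertex $z$ we have $\jx\ge c(\langle z\rangle+t)$, so
\[
\mathcal A_q(t^{1-d/p}u)(z)\le C\big\|\omega(t)\,t^{1/2-d/p}(\langle z\rangle+t)^{-d}\big\|_{L^q(dt/t)}\le C\delta\langle z\rangle^{1/2-d/p-d}.
\]
Here we used the $L^q$ bound on $\omega$ if $p=2d$ and $q>2$, and only its $L^\infty$ bound if $p>2d$. The right-hand side is in $L^p(\R^d)$. So $\|u\|_{\X^{p,q}}\le C\delta$, and $\delta$ is arbitrary.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lin}]
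By scaling we may take $\la=1$. We use two properties of $\mu$. First, $\mu(y)\approx\mu(x)$ when $|x-y|\le C(1+t)$ and $1+s\approx1+t$. Second,
\begin{equation}\label{W}
\int_{\rnp}\frac{\mu(y)\,dy}{(1+t+|x-y|)^n}\le C\mu(x).
\end{equation}
Both are preserved by horizontal translations and sums, and the first is clear. For \eqref{W} with $\mu=m$, the region $\langle y\rangle\le\jx/2$ contributes at most $C\jx^{-b-\gamma}$, because $\gamma<1$ and $b+\gamma<n$. The rest contributes at most $C\jx^{-b}\int_0^\infty s^{-\gamma}(1+t+s)^{-1}ds\le Cm(x)$. The same argument applies to $m^+$, since $b+\frac19+\gamma<n$.

(i) Note that $\mu\in L^2$. The field $\PP A$ is the restriction of the Leray projection in $\R^n$ of the extension of $A$ with $A'$ even and $A_n$ odd. Fix $x$ in the closed half-space and let $r=(1+t)/4$. Let $\zeta$ be a standard cutoff equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$. Then $|\nabla(\zeta A)(y)|\le C\mu(x)r^{-\gamma}s^{\gamma-1}$. So $\zeta A$ is $\gamma$-H\"older up to the boundary, with seminorm at most $C\mu(x)r^{-\gamma}$. By the Schauder estimates for the Newtonian potential in balls and half-balls \cite[Lemmas 4.4 and 4.10]{GT}, $\PP(\zeta A)$ is continuous up to the boundary and bounded by $C\mu(x)$ near $x$. The field $\PP((1-\zeta)A)$ is smooth near $x$, and at $x$ it is bounded by the integral in \eqref{W}. The normal trace of $\PP A$ vanishes by the definition of $\PP$.

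(ii) Let $G(x,y)$ be the Dirichlet Green function of $-\Delta$, and let $P(x)=c_nt|x|^{-n}$ be the Poisson kernel. We define $S_1$ by the kernel
\begin{align*}
S(x,y)&=G(x,y)-sP(x'-y',t+s+1)\\
&=\frac12\int_{-s}^s\big[P(x'-y',t+\tau)-P(x'-y',t+s+1)\big]d\tau\qquad(x'\ne y').
\end{align*}
The subtracted term is harmonic in $x$. Since $\int G\,dx'=\min\{t,s\}$ and $\int P\,dx'=1$, \eqref{mean} will follow from the bounds below.

Let $\|F\|_{Y(\mu)}\le1$. Divide $\{0<t<1\}$ into unit cubes and $\{2^j<t<2^{j+1}\}$, $j\ge0$, into cubes of side $2^j$. Let $Q$ be one of them, with side $\ell$ and centre $y_Q$. Put $F_Q=\mathbf 1_QF$ and $\mu_Q=\mu(y_Q)$. Then
\[
|F_Q|\le C\mu_Q\ell^{-\gamma}s^{\gamma-2},\qquad\int s|F_Q|\,dy\le C\mu_Q\ell^d .
\]
We claim that
\begin{equation}\label{cube}
|S_1F_Q|+t\sigma_1^{-1}|\nabla S_1F_Q|\le C\mu_Q\,\ell^n(\ell+|x-y_Q|)^{-n}.
\end{equation}

Suppose first that $|x-y_Q|\le20n\ell$, so that $1+t\le C\ell$. The barrier $t^\gamma$ and the interior gradient estimate give $|GF_Q|+t|\nabla GF_Q|\le C\mu_Q(t/\ell)^\gamma\le C\mu_Q\sigma_1$. The subtracted term is at most $C\mu_Q$, and its gradient is at most $C\mu_Q/\ell$. Suppose next that $|x-y_Q|>20n\ell$. The second formula for $S$ then gives $|\nabla_x^jS(x,y)|\le Cs\ell|x-y_Q|^{-n-j}$ for $y\in Q$ and $j=0,1$. In both cases \eqref{cube} follows, because $t\sigma_1^{-1}\le1+t\le C(\ell+|x-y_Q|)$.

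The sum over $Q$ of the right-hand sides of \eqref{cube} is bounded by a multiple of the integral in \eqref{W}. Part (i) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{block}]
We choose below a harmonic field $V^0$ whose horizontal Fourier transform is smooth and compactly supported away from the origin. Then $V^0$ and $v^0=\PP V^0$ decay rapidly with all derivatives, and $\int V^0dx'=0$. By Lemma \ref{lin} and \eqref{prod}, for small $a$ the contraction principle gives a solution of
\[
V=aV^0+V^1,\qquad V^1=-S_1N(V,V),\qquad\|V^1\|_{E(m^+)}\le Ca^2,
\]
which depends continuously on $a$. This proves \eqref{V}. With $v=\PP V$ we have $N(V,V)=\dv(v\otimes v)-\frac12\nabla|v|^2$. So \eqref{mean} and an integration by parts give
\begin{equation}\label{Mt}
M(t)=-\int_{s>t}v_nv'\,dy .
\end{equation}
Note that $\int_{s>t}m^2\le C(1+t)^{-1}$. The equation is invariant under orthogonal maps of $\R^d$, so the direction of $M(0)$ can be prescribed once we know that $|M(0)|\ge ca^k$.

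\emph{The case $n\ge3$.} The upper bound on $M(t)$ follows from \eqref{Mt}. Let $\psi$ be the harmonic extension of a nonzero real function with Fourier transform in $C_c^\infty(\R^d\setminus\{0\})$, and put
\[
V^0=-\partial_1\partial_2\psi\,e_1+\partial_1^2\psi\,e_2-2\partial_t\psi\,e_n .
\]
The field $V^0+\nabla\partial_t(t\psi)$ is solenoidal with normal component $-t\Delta_{x'}\psi$, so it equals $v^0$. The horizontal integral of $t\Delta_{x'}\psi\,\partial_2\partial_t(t\psi)$ vanishes, since by Plancherel's theorem it is the integral of an odd function. Hence
\[
M_2(0)=a^2\int t\,\Delta_{x'}\psi\,\partial_1^2\psi+O(a^3)=a^2\int t|\nabla_{x'}\partial_1\psi|^2+O(a^3)\ge ca^2 .
\]

\emph{The case $n=2$.} Here the quadratic term vanishes and we compute the cubic one. Take $0\le\phi\in C_c^\infty(0,\infty)$ with $\phi>0$ on $[1,3]$, and let
\[
\Phi=\Phi_1+i\Phi_2=\int_0^\infty\phi(\xi)e^{i\xi(x_1+it)}d\xi,\qquad V^0=-(\Phi_1,\Phi_2).
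\]
Write $\nabla^\perp=(-\partial_t,\partial_1)$ and $\psi=t\Phi_1$. By the Cauchy-Riemann equations $V^0+\nabla(t\Phi_2)=\nabla^\perp\psi$, so $v^0=\nabla^\perp\psi$. For every $t$,
\[
\int v^0_1v_2^0\,dx_1=\frac{t^2}2\im\int(\Phi')^2dx_1=0 .
\]
Thus \eqref{Mt} gives $|M(t)|\le Ca^3(1+t)^{-1}$. With $Y=(v^0_2,v^0_1)$ it also gives
\[
M_1(0)=-a\int\PP Y\cdot V^1+O(a^4).
\]

The function $\chi=t^3\Phi_2/24$ satisfies $\Delta^2\chi=\partial_1\partial_t\psi$, and $\Delta\chi=0$ on the boundary. Since $\operatorname{curl}Y=-2\partial_1\partial_t\psi$, we get $\PP Y=-2\Delta\nabla^\perp\chi$. We have $\nabla^\perp\chi=O(t^2)$ and $\Delta V^1=N(V,V)$. Integration by parts therefore gives $M_1(0)=-a^3I+O(a^4)$, where
\[
I=-2\int\nabla^\perp\chi\cdot N(V^0,V^0)=2\int\chi\,v^0\cdot\nabla\Delta\psi .
\]
Now $\Delta\psi=2\partial_t\Phi_1$ and $v^0\cdot\nabla\Delta\psi=2\Phi_1\im\Phi''-t\partial_1|\Phi'|^2$. Hence
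\[
12I=\int t^3\im(\Phi^2)\im\Phi''+\int t^4|\Phi'|^2\im\Phi' .
\]
Put $r=\xi_1+\xi_2$ and $d\varpi=\phi(\xi_1)\phi(\xi_2)\phi(r)\,d\xi_1d\xi_2$. By Plancherel's theorem,
\[
\int\im(\Phi^2)\im\Phi''\,dx_1=-\pi\int r^2e^{-2rt}d\varpi,\qquad
\int|\Phi'|^2\im\Phi'\,dx_1=2\pi\int\xi_1\xi_2r\,e^{-2rt}d\varpi .
\]
Integrating in $t$, we obtain
\[
12I=\int\Big(-\frac{3\pi}{8r^2}+\frac{3\pi\xi_1\xi_2}{2r^4}\Big)d\varpi=-\frac{3\pi}8\int\frac{(\xi_1-\xi_2)^2}{(\xi_1+\xi_2)^4}\,d\varpi<0 .
\]
So $|M(0)|\ge ca^3$ for small $a$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} V.~I. Arnold and B.~A. Khesin, \emph{Topological Methods in Hydrodynamics}, Springer, 1998.
\bibitem{CH} A. Cheskidov and H. Hou, On non-uniqueness of mild solutions and stationary singular solutions to the Navier-Stokes equations, arXiv:2603.03666.
\bibitem{CP} M.~P. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data, arXiv:2503.14699.
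\bibitem{Di} G.~Y. Diebou, Existence and regularity of steady-state solutions of the Navier-Stokes equations arising from irregular data, arXiv preprint, 2022.
\bibitem{Fe} C. Fefferman, The uncertainty principle, \emph{Bull. Amer. Math. Soc.} 9 (1983), 129--206.
\bibitem{F1} M. Fujii, Stationary Navier-Stokes equations on the half spaces in the scaling critical framework, arXiv:2312.10882.
\bibitem{F2} M. Fujii, Sharp non-uniqueness for the Navier-Stokes equations in scaling critical spaces, arXiv:2602.19846.
\bibitem{Ga} G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.
\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{GW} J. Guillod and P. Wittwer, On the stationary Navier-Stokes equations in the half-plane, arXiv:1506.05657.
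\bibitem{KMT} K. Kang, H. Miura and T.-P. Tsai, Green tensor of the Stokes system and asymptotics of stationary Navier-Stokes flows in the half space, \emph{Adv. Math.} 323 (2018), 326--366.
\bibitem{Ki} H. Kim, Existence and regularity of very weak solutions of the stationary Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 193 (2009), 117--152.
\bibitem{Lu} X. Luo, Stationary solutions and nonuniqueness of weak solutions for the Navier-Stokes equations in high dimensions, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 701--747.
\bibitem{MV} V.~G. Maz'ya and I.~E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, \emph{Ark. Mat.} 33 (1995), 81--115.
\bibitem{Os} V.~I. Oseledets, On a new way of writing the Navier-Stokes equation. The Hamiltonian formalism, \emph{Russian Math. Surveys} 44 (1989), 210--211.
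\bibitem{PP} T.~V. Phan and N.~C. Phuc, Stationary Navier-Stokes equations with critically singular external forces: existence and stability results, \emph{Adv. Math.} 241 (2013), 137--161.
\bibitem{Ri} N. Riley, Steady streaming, \emph{Annu. Rev. Fluid Mech.} 33 (2001), 43--65.
\bibitem{Wi} E. Witten, Supersymmetry and Morse theory, \emph{J. Differential Geom.} 17 (1982), 661--692.
\end{thebibliography}
\end{document}
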